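\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\numberwithin{lemma}{section}
\numberwithin{proposition}{section}
\numberwithin{remark}{section}

\begin{document}
\title{A short proof of weighted $L^q$-$L^r$ estimates of a generalized Oseen evolution operator in exterior domains, with applications to the Navier-Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Asami has recently obtained $L^q$-$L^r$ estimates with the weight $(1+|x|)^\alpha$, for all times, of the evolution operator of the linearized flow around a moving rigid body in 3D.
We derive them from the unweighted estimates by a single duality identity, in which neither the pressure nor the temporal derivative of the flow appears.
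All exponents are treated at once, and the form of the estimate previously known for $\alpha<1$ is obtained for $1\le\alpha<3$ as well.
We also give a short proof of Asami's theorem on the Navier-Stokes flow near a time-periodic solution.
\end{abstract}

\section{Introduction}
Let $D\subset\mathbb R^3$ be an exterior domain with $C^{1,1}$-boundary, whose complement is a rigid body moving with given translational velocity $\eta(t)$ and angular velocity $\omega(t)$.
Seen from the body, the linearized motion of the surrounding viscous fluid is governed by
\begin{equation}\label{linear}
\begin{split}
&\partial_tu+\mathcal L(t)u+\nabla p=0,\qquad \mathrm{div}\,u=0\quad\mbox{in }D\times(s,\infty),\\
&u|_{\partial D}=0,\qquad u\to0\ \mbox{ as }|x|\to\infty,\qquad u(\cdot,s)=f,
\end{split}
\end{equation}
where
\[
\mathcal L(t)=-\Delta-(\eta(t)+\omega(t)\times x)\cdot\nabla+\omega(t)\times.
\]
The solution operator $T(t,s)$ of \eqref{linear} was constructed by Hansel and Rhandi \cite{HR14}, and its $L^q$-$L^r$ decay estimates are due to Hishida \cite{Hi18,Hi20}.

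Our subject is the corresponding estimates with the weight $\rho^\alpha$, where $\rho(x)=1+|x|$.
For the Stokes semigroup they were studied by Kobayashi and Kubo \cite{KK} and by Farwig and Tsuda \cite{FT}.
For the Oseen semigroup, Takahashi \cite{T24} found the form suited to nonlinear problems, in which the growth $(1+t-s)^\alpha$ caused by the translation multiplies only the unweighted norm of $f$.
Asami and Hishida \cite{AH} estimated $\rho^\alpha\nabla^jT(t,s)$ on bounded time intervals.
Asami \cite{A} then proved estimates for all $t>s\ge0$, of Takahashi's form when $\alpha<1$ and of a weaker form when $1\le\alpha<3$, and applied them to the Navier-Stokes flow around a time-periodic solution.

The proof in \cite{A} cuts off the solution near the body.
This produces a force containing $p$ and $\partial_tu$, which is controlled by local energy decay estimates for weighted data.
The proof also needs the short time theory of \cite{AH}, the Bogovski\u\i\ operator in a space of negative order, Lorentz spaces and weighted bounds of the Helmholtz projection, and it treats the ranges $[0,1)$, $[1,2)$ and $[2,3)$ of $\alpha$ separately.

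In this paper we cut off the test function instead.
Let $U(t,s)$ be the solution operator in the whole space.
Pairing $u$ with a solenoidal cut-off of the explicit adjoint flow in $\mathbb R^3$ expresses $T(t,s)f-U(t,s)f$ through the values of $u$ near the body, with no derivative falling on $u$.
The weight then acts only on the Oseen tensor, where it is handled by an elementary inequality.
None of the tools listed in the previous paragraph is needed for the linear theorem, and there is no division into cases.
Its only external input is Proposition \ref{known} below, namely the existence of $T(t,s)$ and Hishida's unweighted estimates.
These are the starting point of \cite{A} too, and we do not reprove them.
For the nonlinear problem we use a weight which depends on time.
With this weight the linear estimates look exactly like the unweighted ones, so that one scalar integral inequality gives existence, decay and uniqueness.

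Several ideas are borrowed.
Removing the pressure from weighted estimates by solenoidal test functions, made from a cut-off function and a fundamental solution, goes back to Bae and Jin \cite{BJ}; see Bae and Roh \cite{BR} for flows past a body.
A duality argument with a cut-off of the whole space flow was used by Hishida \cite{Hi18} for the unweighted boundedness of $T(t,s)$.
Representations of exterior flows through the Oseen tensor are classical, see for instance Mizumachi \cite{Mi}.
The nonlinear argument follows Kato \cite{K}, with the basic flow treated as a perturbation as in \cite{ES,T24,A}, and the uniqueness proof uses an observation in the spirit of Brezis \cite{B}.
What we add is the comparison estimate of Proposition \ref{compare} and the resulting short route to the theorems of \cite{A}.

The results are stated in section \ref{sect-result}.
Section \ref{sect-prelim} recalls the whole space flow, and section \ref{sect-dual} contains the duality argument.
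The linear theorem is proved in section \ref{sect-proof}, and the nonlinear one in section \ref{sect-ns}.

\section{Main Results}\label{sect-result}
We write $B_R=\{|x|<R\}$ and $D_R=D\cap B_R$, and assume $\mathbb R^3\setminus D\subset B_1$.
The norm of $L^q(G)$ is $\|\cdot\|_{q,G}$, with $G$ omitted when $G=D$.
Fields on $D$ are extended by zero, and $\langle\cdot,\cdot\rangle$ is the integral over $\mathbb R^3$ of the scalar product.
For $1<q<\infty$, the space $L^q_\sigma(D)$ is the closure in $L^q(D)$ of the class $C^\infty_{0,\sigma}(D)$ of solenoidal test fields; it consists of the solenoidal $L^q$-fields with vanishing normal trace.
We set $L^q_{\alpha,\sigma}(D)=\{f\in L^q_\sigma(D);\,\rho^\alpha f\in L^q(D)\}$.
The Helmholtz projections in $D$ and $\mathbb R^3$ are denoted by $P$ and $P_{\mathbb R^3}$.
The symbols $BC$, $BC_w$ and $BC_{w^*}$ indicate bounded functions which are strongly, weakly and weakly$^*$ continuous, respectively.

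Throughout the paper we assume that
\begin{equation}\label{rigid}
\sup_{t\ge0}\big(|\eta(t)|+|\omega(t)|\big)+\sup_{t>s\ge0}\frac{|\eta(t)-\eta(s)|+|\omega(t)-\omega(s)|}{(t-s)^\theta}\le m
\end{equation}
for some $\theta\in(0,1]$ and $m\in(0,\infty)$.
Constants $C$ depend only on $m$, $\theta$, $D$ and the exponents involved.
We call $(j,q,r)$ \emph{admissible} if
\[
j\in\{0,1\},\qquad 1<q<\infty,\qquad q\le r\le\infty,\qquad (j,r)\ne(1,\infty),
\]
and then put
\[
\kappa=\frac j2+\frac32\Big(\frac1q-\frac1r\Big),\qquad \beta=\max\Big\{0,\,\frac j2-\frac3{2r}\Big\}.
\]

The following facts are collected in \cite[Propositions 2.1, 2.2 and Theorem 2.1]{Hi20}.
They are stated there for $\theta<1$, which covers $\theta=1$ since a bounded Lipschitz function is H\"older continuous.

\begin{proposition}[\cite{HR14,Hi18,Hi20}]\label{known}
Problem \eqref{linear} generates a strongly continuous evolution operator $\{T(t,s)\}_{t\ge s\ge0}$ on each $L^q_\sigma(D)$, $1<q<\infty$, consistently in $q$, with the following properties.
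\begin{enumerate}
\item If $f\in C^\infty_{0,\sigma}(D)$, then $u=T(\cdot,s)f\in C^1((s,\infty);L^2_\sigma(D))$, and for $t>s$
\[
u(t)\in W^{2,2}(D)\cap W^{1,2}_0(D),\qquad \rho\nabla u(t)\in L^2(D),\qquad \partial_tu+P\mathcal L(t)u=0.
\]
\item If $(j,q,r)$ is admissible, then for all $t>s\ge0$ and $f\in L^q_\sigma(D)$
\begin{equation}\label{unweighted}
\|\nabla^jT(t,s)f\|_r\le C(t-s)^{-\kappa}(1+t-s)^\beta\|f\|_q.
\end{equation}
\end{enumerate}
\end{proposition}

Our linear result is the following.

\begin{theorem}\label{thm1}
Assume \eqref{rigid}.
Let $(j,q,r)$ be admissible and $0\le\alpha<3+j-3/r$.
There is a constant $C=C(m,\alpha,q,r,\theta,D)$ such that
\begin{equation}\label{main}
\|\rho^\alpha\nabla^jT(t,s)f\|_r\le C(t-s)^{-\kappa}\Big(\|\rho^\alpha f\|_q+(1+t-s)^{\max\{\alpha,\beta\}}\|f\|_q\Big)
\end{equation}
for all $t>s\ge0$ and $f\in L^q_{\alpha,\sigma}(D)$.
\end{theorem}

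\begin{remark}
Theorem \ref{thm1} contains the four assertions of \cite[Theorem 2.1]{A}.
It is assumed there that $0\le\alpha<3$ and $3/(3-\alpha)<q\le r$, which gives $\alpha<3-3/r$.
\begin{enumerate}
\item For $\alpha<1$ and $j=0$ we have $\beta=0$, and \eqref{main} is the first assertion (in which the constant is to be read in front of both terms).
\item For $\alpha<1$ and $j=1$, the second assertion bounds the left-hand side of \eqref{main} by
\[
C(t-s)^{-\kappa}(1+t-s)^{\max\{0,\frac12-\frac3{2r}-\frac\alpha2\}}\big(\|\rho^\alpha f\|_q+(1+t-s)^\alpha\|f\|_q\big).
\]
This follows from $\max\{\alpha,\beta\}\le\alpha+\max\{0,\frac12-\frac3{2r}-\frac\alpha2\}$.
\item For $1\le\alpha<3$ and $j=0,1$, the last two assertions give the bound $C(t-s)^{-\kappa}(1+t-s)^\alpha\|\rho^\alpha f\|_q$.
This follows from $\beta<\alpha$ and $\|f\|_q\le\|\rho^\alpha f\|_q$.
The restriction $1/q-1/r<1/3$, imposed in \cite{A} when $j=1$ and $1\le\alpha<2$, is not needed.
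\end{enumerate}
\end{remark}

We turn to the Navier-Stokes system.
A disturbance $w$ of a basic flow $v$, with initial value $w_0$, obeys
\begin{equation}\label{inteq}
w(t)=T(t,0)w_0-\int_0^tT(t,\tau)P(w\cdot\nabla w+v\cdot\nabla w+w\cdot\nabla v)(\tau)\,d\tau.
\end{equation}
All we require of $v$ is measurability and the wake estimate
\begin{equation}\label{wake}
|\nabla^jv(x,t)|\le c_v\big\{(1+|x|)(1+\lambda|x|+\lambda x_1)\big\}^{-1-j/2},\qquad j=0,1,
\end{equation}
on $D\times(0,\infty)$, with some $c_v\ge0$ and $\lambda\in(0,1]$.

\begin{theorem}\label{thm2}
Assume \eqref{rigid} and \eqref{wake}, and let $0\le\alpha<1$.
There is a constant $\varepsilon=\varepsilon(\alpha,m,\theta,D)>0$ such that if $w_0\in L^3_{\alpha,\sigma}(D)$ and
\[
\|\rho^\alpha w_0\|_3\le\varepsilon,\qquad \lambda^{-3/4}c_v\le\varepsilon,
\]
then \eqref{inteq} has exactly one solution in the class
\begin{equation}\label{class}
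\begin{split}
&w\in BC([0,\infty);L^3_\sigma(D)),\qquad t^{1/2}w\in BC_{w^*}((0,\infty);L^\infty(D)),\\
&t^{1/2}\nabla w\in BC_w((0,\infty);L^3(D)).
\end{split}
\end{equation}
It satisfies $t^{\frac12-\frac3{2q}}w\in BC((0,\infty);L^q_\sigma(D))$ for $3<q<\infty$, and
\begin{equation}\label{bound}
\sup_{t>0}\,(1+t)^{-\alpha}\Big(t^{\frac12-\frac3{2q}}\|\rho^\alpha w(t)\|_q+t^{\frac12}\|\rho^\alpha\nabla w(t)\|_3\Big)<\infty
\end{equation}
for $3\le q\le\infty$.
Moreover, for $a\in\{0,\alpha\}$, $3\le q\le\infty$ and $3\le r<\infty$,
\begin{equation}\label{decay}
\|\rho^aw(t)\|_q=o\big(t^{-\frac12+\frac3{2q}+a}\big),\qquad \|\rho^a\nabla w(t)\|_r=o\big(t^{-\frac12+a}\big)\qquad(t\to\infty).
\end{equation}
\end{theorem}

\begin{remark}
In \cite[Theorem 2.2]{A}, $\eta$ and $\omega$ are $\mathcal T$-periodic with $\|(\eta,\omega)\|_{W^{2,2}(0,\mathcal T)}\le\widetilde\varepsilon(D,\mathcal T)$, and $v$ is the periodic flow of Galdi \cite{G} and Takahashi described in \cite[Proposition 2.3]{A}.
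In that setting \eqref{rigid} holds with $\theta=1$ and $m=m(D,\mathcal T)$, and \eqref{wake} holds with $c_v=C(D,\mathcal T)\|(\eta,\omega)\|_{W^{2,2}(0,\mathcal T)}$.
Hence Theorem \ref{thm2} gives all the assertions of that theorem.
The second, stronger smallness condition assumed there for \eqref{decay} is not needed in our argument.
\end{remark}

\section{Preliminaries}\label{sect-prelim}
\subsection{The whole space flow}
Let $\Gamma_\xi(x)=(4\pi\xi)^{-3/2}e^{-|x|^2/4\xi}$ be the heat kernel, and let $\Phi(t,s)$ be the evolution matrix of $d\varphi/dt=-\omega(t)\times\varphi$, which is a rotation.
The rigid transformation
\[
z(y;t,s)=\Phi(t,s)y-\int_s^t\Phi(t,\tau)\eta(\tau)\,d\tau
\]
satisfies
\begin{equation}\label{shift}
|z(y;t,s)|\le|y|+m(t-s).
\end{equation}
As in \cite{HR14,Hi20}, the whole space flow and its adjoint are given by
\begin{align}
(U(t,s)f)(x)&=\int_{\mathbb R^3}\Gamma_{t-s}\big(x-z(y;t,s)\big)\Phi(t,s)f(y)\,dy,\notag\\
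(U(t,s)^*g)(y)&=\Phi(t,s)^\top\big(e^{(t-s)\Delta}g\big)\big(z(y;t,s)\big).\label{adjoint}
\end{align}
Both operators preserve the solenoidal condition.
We have
\[
\partial_\tau z(y;t,\tau)=\Phi(t,\tau)(\eta(\tau)+\omega(\tau)\times y),\qquad
\partial_\tau\Phi(t,\tau)^\top=-\omega(\tau)\times\Phi(t,\tau)^\top.
\]
Therefore $\psi(\tau)=U(t,\tau)^*g$ solves
\begin{equation}\label{backward}
\partial_\tau\psi=\mathcal L(\tau)^*\psi,\qquad \mathcal L(\tau)^*=-\Delta+(\eta(\tau)+\omega(\tau)\times y)\cdot\nabla-\omega(\tau)\times.
\end{equation}

The next lemma is known \cite{AH,A}; we include its proof.

\begin{lemma}\label{whole}
Let $(j,q,r)$ be admissible and $\alpha\ge0$. Then
\[
\|\rho^\alpha\nabla^jU(t,s)f\|_{r,\mathbb R^3}\le C(t-s)^{-\kappa}\big(\|\rho^\alpha f\|_{q,\mathbb R^3}+(1+t-s)^\alpha\|f\|_{q,\mathbb R^3}\big).
\]
\end{lemma}

\begin{proof}
Write $\xi=t-s$ and $z=z(y;t,s)$.
By \eqref{shift}, $\rho(x)\le\rho(y)+m\xi+|x-z|$.
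Since $(1+\xi^{-\alpha/2}|x|^\alpha)|\nabla^j\Gamma_\xi(x)|\le C\xi^{-j/2}\Gamma_{2\xi}(x)$, we get
\[
\rho(x)^\alpha|\nabla^jU(t,s)f(x)|\le C\xi^{-j/2}\int_{\mathbb R^3}\Gamma_{2\xi}(x-z)\big\{\rho(y)^\alpha+(1+\xi)^\alpha\big\}|f(y)|\,dy.
\]
The map $y\mapsto z$ preserves measure, so Young's inequality gives the result.
\end{proof}

\subsection{The Oseen tensor}
By the Fourier transform, $e^{\xi\Delta}P_{\mathbb R^3}$ is the convolution with
\[
E_\xi=\Gamma_\xi I+\int_\xi^\infty\nabla^2\Gamma_\zeta\,d\zeta.
\]
Integrating the bound $|\nabla^k\Gamma_\zeta(x)|\le C_k(|x|^2+\zeta)^{-(3+k)/2}$ gives the classical estimate
\begin{equation}\label{oseen}
|\nabla^kE_\xi(x)|\le C_k\big(|x|+\sqrt\xi\,\big)^{-3-k},\qquad k\ge0.
\end{equation}

\subsection{A solenoidal cut-off}
Fix $\chi\in C_0^\infty(B_2)$ with $\chi=1$ on $B_{3/2}$.
For a smooth vector field $\psi$ on $\mathbb R^3$ we set
\[
\Pi\psi=\mathrm{curl}\,(\chi A\psi),\qquad (A\psi)(y)=\int_0^1a\,\psi(ay)\times y\,da.
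\]
If $\mathrm{div}\,\psi=0$, then $\mathrm{curl}_y\{a\psi(ay)\times y\}=\frac d{da}\{a^2\psi(ay)\}$, which gives Poincar\'e's formula $\mathrm{curl}\,A\psi=\psi$.
In this case $\psi-\Pi\psi$ is solenoidal and vanishes on $B_{3/2}$.
For every smooth $\psi$, the field $\Pi\psi$ is supported in $B_2$ and
\begin{equation}\label{cut}
\|\Pi\psi\|_{C^k(\overline{B_2})}\le C_k\|\psi\|_{C^{k+1}(\overline{B_2})}.
\end{equation}

\section{Comparison with the whole space flow}\label{sect-dual}
Fix $t>s\ge0$.
For a vector field $g\in C_0^\infty(\mathbb R^3)$ and $\tau\in[s,t]$ we write
\[
\psi_g(\tau)=U(t,\tau)^*P_{\mathbb R^3}g.
\]
This field is solenoidal and smooth in $y$.
The first lemma shows that the effect of the body is determined by what happens in $B_2$.

\begin{lemma}\label{duality}
Let $f\in C^\infty_{0,\sigma}(D)$, $u(\tau)=T(\tau,s)f$ and
\[
M(\tau)=\|u(\tau)\|_{1,D_2}\|\psi_g(\tau)\|_{C^3(\overline{B_2})}.
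\]
Then, with $C=C(m)$,
\begin{equation}\label{dual-est}
|\langle T(t,s)f-U(t,s)f,g\rangle|\le C\Big(M(s)+M(t)+\int_s^tM(\tau)\,d\tau\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $\psi=\psi_g$ and $\varphi=\psi-\Pi\psi$.
Since $P_{\mathbb R^3}g$ belongs to every $W^{k,2}(\mathbb R^3)$, all spatial derivatives of $\psi$ are bounded and continuous on $\mathbb R^3\times[s,t]$.
By \eqref{adjoint} and \eqref{oseen} they are $O(|y|^{-3})$ as $|y|\to\infty$, uniformly in $\tau\in[s,t]$.
Hence $\partial_\tau\psi=O(|y|^{-2})$ by \eqref{backward}.
It follows that $\varphi\in C^1([s,t];L^2_\sigma(D))$, and $\varphi$ vanishes near $\partial D$.

By item 1 of Proposition \ref{known} and integration by parts,
\[
\langle\partial_\tau u,\varphi\rangle=-\langle\mathcal L(\tau)u,\varphi\rangle=-\langle u,\mathcal L(\tau)^*\varphi\rangle.
\]
Together with \eqref{backward} this gives
\[
\frac d{d\tau}\langle u,\varphi\rangle=\langle u,\partial_\tau\varphi-\mathcal L(\tau)^*\varphi\rangle
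=\langle u,\mathcal L(\tau)^*\Pi\psi-\Pi\mathcal L(\tau)^*\psi\rangle.
\]
The fields $u(t)$ and $U(t,s)f$ belong to $L^2_\sigma(\mathbb R^3)$, so that
\[
\langle u(t),\psi(t)\rangle=\langle u(t),g\rangle,\qquad \langle f,\psi(s)\rangle=\langle U(t,s)f,g\rangle.
\]
Integrating over $(s,t)$, we arrive at the identity
\begin{align*}
\langle u(t)-U(t,s)f,g\rangle={}&\langle u(t),\Pi\psi(t)\rangle-\langle f,\Pi\psi(s)\rangle\\
&+\int_s^t\langle u,\mathcal L(\tau)^*\Pi\psi-\Pi\mathcal L(\tau)^*\psi\rangle\,d\tau.
\end{align*}
Each field paired with $u$ on the right-hand side is supported in $B_2$.
By \eqref{cut} and \eqref{rigid} it is bounded by $C\|\psi(\tau)\|_{C^3(\overline{B_2})}$ at the corresponding time $\tau$.
This proves \eqref{dual-est}.
\end{proof}

The second lemma estimates the adjoint flow in $B_2$ when its final value is supported in
\[
\Omega=\{|x|>3\}.
\]

\begin{lemma}\label{kernel}
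Let $j\in\{0,1\}$, $1<r\le\infty$ and $0\le\alpha<3+j-3/r$, and set
\[
\gamma=\alpha-\frac j2+\frac3{2r}.
\]
If $g=\partial^\nu h$ with $h\in C_0^\infty(\Omega)$ and $|\nu|=j$, then
\[
\|\psi_g(\tau)\|_{C^3(\overline{B_2})}\le C(1+t-\tau)^{\gamma-\frac32}\|\rho^{-\alpha}h\|_{r',\Omega}\qquad(s\le\tau\le t),
\]
where $1/r+1/r'=1$.
\end{lemma}

\begin{proof}
By continuity we may assume $\xi=t-\tau>0$.
Fix $|y|\le2$, and put $z=z(y;t,\tau)$ and $d(x)=|x-z|+\sqrt\xi$.
For $x\in\Omega$, \eqref{shift} yields
\[
1\le\tfrac14\rho(x)\le|x|-2\le|x-z|+m\xi.
\]
The right-hand side is at most $(1+m\sqrt\xi)d$, and also at most $d+md^2$.
The first bound gives $\rho\le C(1+\xi)^{1/2}d$.
The second gives $d\ge1/(1+m)$, and therefore $|x-z|+\sqrt{1+\xi}\le d+1\le Cd$.
By \eqref{oseen} we thus have, for $0\le k\le3$ and $x\in\Omega$,
\begin{align*}
\rho(x)^\alpha|\nabla^{j+k}E_\xi(z-x)|&\le C(1+\xi)^{\alpha/2}d(x)^{\alpha-3-j}\\
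&\le C(1+\xi)^{\alpha/2}\big(|x-z|+\sqrt{1+\xi}\,\big)^{\alpha-3-j}.
\end{align*}
Since $3+j-\alpha>3/r$, the last function of $x$ belongs to $L^r(\mathbb R^3)$.
By scaling, its norm is $C(1+\xi)^{\gamma-3/2}$.
Finally, \eqref{adjoint} shows that
\[
|\nabla^k\psi_g(y,\tau)|\le C\int_\Omega|\nabla^{j+k}E_\xi(z-x)|\,|h(x)|\,dx,
\]
and H\"older's inequality concludes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sect-proof}
The two lemmas combine into the following estimate, which requires no weight on $f$.

\begin{proposition}\label{compare}
Under the assumptions of Theorem \ref{thm1},
\begin{equation}\label{compare-est}
\|\rho^\alpha\nabla^j\big(T(t,s)f-U(t,s)f\big)\|_{r,\Omega}\le C(1+t-s)^{-\kappa+\max\{\alpha,\beta\}}\|f\|_q
\end{equation}
for all $t>s\ge0$ and $f\in L^q_\sigma(D)$.
\end{proposition}

\begin{proof}
Let $f\in C^\infty_{0,\sigma}(D)$, and let $g=\partial^\nu h$ be as in Lemma \ref{kernel}.
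From \eqref{unweighted} with $j=0$ and $r=q,\infty$ we obtain
\[
\|T(\tau,s)f\|_{1,D_2}\le C(1+\tau-s)^{-\frac3{2q}}\|f\|_q.
\]
Set $a=1+t-\tau$, $b=1+\tau-s$ and $N=1+t-s$.
The function $M$ of Lemma \ref{duality} then satisfies
\[
M(\tau)\le Ca^{\gamma-\frac32}b^{-\frac3{2q}}\|f\|_q\|\rho^{-\alpha}h\|_{r',\Omega}.
\]
Since $1\le a,b\le N\le a+b$ and $q>1$,
\[
a^{\gamma-\frac32}b^{-\frac3{2q}}\le N^{\max\{\gamma,0\}-\frac3{2q}}\Big(\frac N{ab}\Big)^{3/2}
\le N^{\max\{\gamma,0\}-\frac3{2q}}\Big(\frac1a+\frac1b\Big)^{3/2}.
\]
The last factor and its integral over $\tau\in(s,t)$ are bounded by absolute constants.
Moreover, $\max\{\gamma,0\}-\frac3{2q}=-\kappa+\max\{\alpha,\beta\}$.
Lemma \ref{duality} therefore gives
\[
|\langle T(t,s)f-U(t,s)f,\partial^\nu h\rangle|\le CN^{-\kappa+\max\{\alpha,\beta\}}\|f\|_q\|\rho^{-\alpha}h\|_{r',\Omega}.
\]
Both sides are continuous in $f\in L^q_\sigma(D)$, so the inequality holds for every such $f$.
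As $h\in C_0^\infty(\Omega)$ is arbitrary and $1\le r'<\infty$, we obtain \eqref{compare-est} by duality.
\end{proof}

\noindent{\it Proof of Theorem \ref{thm1}.}
Since $\rho\le4$ on $D\setminus\Omega$,
\begin{align*}
\|\rho^\alpha\nabla^jT(t,s)f\|_r\le{}&4^\alpha\|\nabla^jT(t,s)f\|_r+\|\rho^\alpha\nabla^jU(t,s)f\|_{r,\mathbb R^3}\\
&+\|\rho^\alpha\nabla^j\big(T(t,s)f-U(t,s)f\big)\|_{r,\Omega}.
\end{align*}
Apply \eqref{unweighted}, Lemma \ref{whole} and Proposition \ref{compare} to the three terms, and use $(1+t-s)^{-\kappa}\le(t-s)^{-\kappa}$.
This gives \eqref{main}.
\hfill$\Box$

\section{Navier-Stokes flow}\label{sect-ns}
Let $0\le\alpha<1$, and fix $p_0$ with
\[
\max\Big\{\frac43,\frac3{3-\alpha}\Big\}<p_0<\frac32.
\]
Here we need one more published result, the weighted Helmholtz decomposition of Farwig and Sohr \cite[Theorem 1.3, Corollary 4.4]{FS}:
\begin{equation}\label{proj}
\|\rho^\alpha PF\|_q\le C\|\rho^\alpha F\|_q\qquad\mbox{if }\ \frac3{3-\alpha}<q<\infty.
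\end{equation}

We work with the norms
\[
\|F\|_{q;t}=\Big\|\Big(1+\frac{|x|}{1+t}\Big)^\alpha F\Big\|_q,\qquad t\ge0.
\]
They are nonincreasing in $t$, and $\|F\|_{q;0}=\|\rho^\alpha F\|_q$.
They are equivalent to $\|F\|_q+(1+t)^{-\alpha}\|\rho^\alpha F\|_q$ uniformly in $t$.
For $0\le\tau<t$ we have $(1+t-\tau)^{\max\{\alpha,\beta\}}\le(1+t)^\alpha(1+t-\tau)^\beta$.
Hence \eqref{unweighted}, \eqref{main} and \eqref{proj} imply
\begin{equation}\label{moving}
\|\nabla^jT(t,\tau)PF\|_{r;t}\le C(t-\tau)^{-\kappa}(1+t-\tau)^\beta\|F\|_{q;\tau}
\end{equation}
for admissible $(j,q,r)$ with $q\ge p_0$.
This has the same form as \eqref{unweighted}.

Define
\[
N_w(t)=\|w(t)\|_{3;t}+t^{1/2}\|w(t)\|_{\infty;t}+t^{1/2}\|\nabla w(t)\|_{3;t},
\]
and let $X$ be the Banach space of all $w\in C([0,\infty);L^3_\sigma(D))$ such that $\|w\|_X=\sup_{t>0}N_w(t)<\infty$.
By \eqref{moving} and $t-\tau\le t$,
\begin{equation}\label{single}
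N_{T(\cdot,\tau)PF}(t)\le Ct^{1/2}(t-\tau)^{-\frac3{2q}}\|F\|_{q;\tau},\qquad p_0\le q\le3.
\end{equation}
By H\"older's inequality,
\begin{equation}\label{interp}
t^{\frac12-\frac3{2q}}\|w(t)\|_{q;t}\le N_w(t),\qquad 3\le q\le\infty.
\end{equation}
In particular, $h_w(t):=t^{1/4}\|w(t)\|_6\le N_w(t)$.
Every $w\in X$ also satisfies
\begin{equation}\label{vanish}
h_w(t)\to0\qquad(t\to0).
\end{equation}
Indeed, for $\phi\in C_0^\infty(D)$, interpolating $w(t)-\phi$ between $L^3$ and $L^\infty$ gives $\limsup_{t\to0}h_w(t)\le\|w(0)-\phi\|_3^{1/2}\|w\|_X^{1/2}$, and this can be made arbitrarily small.

Put $\delta=\lambda^{-3/4}c_v$ and
\begin{align*}
H(w_1,w_2)(t)&=\int_0^tT(t,\tau)P(w_1\cdot\nabla w_2)(\tau)\,d\tau,\\
G(w)(t)&=\int_0^tT(t,\tau)P(v\cdot\nabla w+w\cdot\nabla v)(\tau)\,d\tau.
\end{align*}

\begin{lemma}\label{duhamel}
For $w,w_1,w_2\in X$, the functions $H(w_1,w_2)$ and $G(w)$ belong to $X$, and
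\begin{align}
N_{H(w_1,w_2)}(t)&\le\int_0^tK_1(t,\tau)h_{w_1}(\tau)N_{w_2}(\tau)\,d\tau,\label{H}\\
N_{G(w)}(t)&\le\delta\int_0^tK_2(t,\tau)N_w(\tau)\,d\tau.\label{G}
\end{align}
Here, with $k(\xi)=\min\{\xi^{-1/2},\xi^{-3/(2p_0)}\}$,
\[
K_1(t,\tau)=Ct^{1/2}(t-\tau)^{-3/4}\tau^{-3/4},\qquad K_2(t,\tau)=Ct^{1/2}k(t-\tau)\tau^{-1/2}.
\]
There is a constant $C_*$ such that, for $i=1,2$ and every fixed $L>0$,
\begin{equation}\label{kernels}
\sup_{t>0}\int_0^tK_i(t,\tau)\,d\tau\le C_*,\qquad \lim_{t\to\infty}\int_0^LK_i(t,\tau)\,d\tau=0.
\end{equation}
\end{lemma}

\begin{proof}
We have $\|w_1\cdot\nabla w_2\|_{2;\tau}\le\tau^{-3/4}h_{w_1}(\tau)N_{w_2}(\tau)$, so \eqref{H} follows from \eqref{single} with $q=2$.

For $b>2$, integration in polar coordinates gives
\[
\int_{\mathbb R^3}\big\{(1+|x|)(1+\lambda|x|+\lambda x_1)\big\}^{-b}dx\le\frac{2\pi}{(b-1)\lambda}\int_0^\infty\frac{\varrho\,d\varrho}{(1+\varrho)^b}=\frac C\lambda.
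\]
By \eqref{wake} and $\lambda\le1$, it follows that $\|v(\tau)\|_q\le C\delta$ for $2<q\le\infty$, and $\|\nabla v(\tau)\|_q\le C\delta$ for $4/3<q\le\infty$.
Since $p_0>4/3$ and $3p_0/(3-p_0)>2$, we get for $q\in\{p_0,3\}$
\begin{equation}\label{force}
\begin{split}
\|v\cdot\nabla w+w\cdot\nabla v\|_{q;\tau}&\le\|v\|_{\frac{3q}{3-q}}\|\nabla w\|_{3;\tau}+\|\nabla v\|_q\|w\|_{\infty;\tau}\\
&\le C\delta\tau^{-1/2}N_w(\tau),
\end{split}
\end{equation}
where $\frac{3q}{3-q}=\infty$ if $q=3$.
Taking the better of these two exponents in \eqref{single} yields \eqref{G}.

For $K_1$, \eqref{kernels} follows by scaling.
For $K_2$, note that $p_0<3/2$ implies $k\in L^1(0,\infty)$ and $k(\xi)\le1/\xi$.
Thus $K_2\le C(t\tau)^{-1/2}$ for $\tau\le t/2$ and $K_2\le Ck(t-\tau)$ for $\tau\ge t/2$, which gives \eqref{kernels}.

It remains to check continuity in $L^3$.
As $t\to0$, we have $\|H(w_1,w_2)(t)\|_3\to0$ by \eqref{H} and \eqref{vanish}, while $\|G(w)(t)\|_3=O(t^{1/2})$ by \eqref{force} with $q=3$.
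For $t\ge t_0>0$, each integral equals $T(t,t_0)$ applied to its value at $t_0$, plus an integral over $(t_0,t)$ in which the force is bounded in $L^3$.
Both terms are continuous in $t$ by the strong continuity of $T$.
\end{proof}

All of the above also holds with $\alpha$ replaced by $0$ and the same $p_0$.
We choose the constants in Lemma \ref{duhamel} so that they serve in both cases.
In view of \eqref{single} with $q=3$, we may also assume $\|T(\cdot,0)w_0\|_X\le C_*\|\rho^\alpha w_0\|_3$.

\medskip
\noindent{\it Proof of Theorem \ref{thm2}.}
Let $R=2C_*\|\rho^\alpha w_0\|_3$, and take $\varepsilon$ so small that $C_*(2R+\delta)\le1/2$.

\smallskip
{\it Existence.}
By Lemma \ref{duhamel}, the map $w\mapsto T(\cdot,0)w_0-H(w,w)-G(w)$ sends the ball $\{\|w\|_X\le R\}$ into itself and has Lipschitz constant at most $1/2$ there.
Its fixed point $w$ solves \eqref{inteq}, and \eqref{bound} follows from \eqref{interp}.
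On $(0,\infty)$, the function $w$ is continuous in $L^3$, and $\|w\|_\infty+\|\nabla w\|_3$ is locally bounded.
This implies the weak and weak$^*$ continuity in \eqref{class} and, by interpolation, the continuity in $L^q_\sigma(D)$ for $3<q<\infty$.

\smallskip
{\it Decay.}
For $\phi\in C_0^\infty(D)$, write $w_0=P\phi+P(w_0-\phi)$.
By \eqref{single} with $q=2$ and $q=3$,
\[
N_{T(\cdot,0)w_0}(t)\le Ct^{-1/4}\|\rho^\alpha\phi\|_2+C\|\rho^\alpha(w_0-\phi)\|_3.
\]
Hence $N_{T(\cdot,0)w_0}(t)\to0$ as $t\to\infty$.
By Lemma \ref{duhamel},
\[
N_w(t)\le N_{T(\cdot,0)w_0}(t)+\int_0^t(RK_1+\delta K_2)(t,\tau)N_w(\tau)\,d\tau.
\]
Split the integral at $\tau=L$, let $t\to\infty$ and then $L\to\infty$.
By \eqref{kernels}, the finite number $\ell=\limsup_{t\to\infty}N_w(t)$ satisfies $\ell\le\ell/2$, so $\ell=0$.
With \eqref{interp}, this proves \eqref{decay} for $3\le q\le\infty$ and $r=3$.

Now let $3<r<\infty$, so that $\beta=\frac12-\frac3{2r}<\frac12$ for $j=1$.
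Estimate \eqref{moving} reads
\[
\|\nabla T(t,\tau)PF\|_{r;t}\le C\xi^{-\frac3{2q}}(1+\xi^{-1})^\beta\|F\|_{q;\tau},\qquad \xi=t-\tau,\quad p_0\le q\le3.
\]
For $t\ge2$ we restart \eqref{inteq} at time $t/2$.
We use $q=3$ for $w(t/2)$ and for the quadratic term, which obeys $\|w\cdot\nabla w\|_{3;\tau}\le R\tau^{-1}N_w(\tau)$, and we use \eqref{force} for the other terms.
The result is
\[
t^{1/2}\|\nabla w(t)\|_{r;t}\le C\Big(1+\int_0^{t/2}\big\{Rt^{-1/2}\xi^{-1/2}+\delta k(\xi)\big\}(1+\xi^{-1})^\beta\,d\xi\Big)\sup_{\tau\ge t/2}N_w(\tau).
\]
The integral is bounded for $t\ge2$, because $\frac12+\beta<1$ and $k\in L^1(0,\infty)$.
The right-hand side thus tends to zero, and \eqref{decay} is proved.

\smallskip
{\it Uniqueness.}
In this step $X$ and $N$ are taken with $\alpha=0$; we still have $\|w\|_X\le R$.
Any solution $\widetilde w$ in the class \eqref{class} belongs to $X$, and $W=\widetilde w-w$ satisfies
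\[
W=-H(\widetilde w,W)-H(W,w)-G(W),\qquad W(0)=0.
\]
Suppose $W\not\equiv0$, and let $[0,t_0]$ be the largest interval on which $W$ vanishes, possibly with $t_0=0$.
For $t>t_0$, Lemma \ref{duhamel} gives
\[
N_W(t)\le\Big(\int_{t_0}^tK_1(t,\tau)h_{\widetilde w}(\tau)\,d\tau+\frac12\Big)\sup_{t_0<\tau\le t}N_W(\tau).
\]
The integral tends to zero as $t\downarrow t_0$.
This follows from \eqref{vanish} and \eqref{kernels} if $t_0=0$, and from the integrability of $(t-\tau)^{-3/4}$ if $t_0>0$.
Hence $\sup_{(t_0,t_1]}N_W\le\frac34\sup_{(t_0,t_1]}N_W$ for some $t_1>t_0$.
Then $W$ vanishes on $[0,t_1]$, which contradicts the choice of $t_0$.
\hfill$\Box$

\end{document}
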